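\documentclass[12pt]{amsart}

\title{On Typical and Maximum Carlitz Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rmax}{r_{\mathrm{max}}}

\DeclareMathOperator{\Crk}{Crk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ex}{ex}

\newcommand{\defining}[1]{\textbf{#1}}

\begin{document}

\begin{abstract}
We determine the Carlitz rank of almost all permutations of a finite field $\F_q$.
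For odd $q$ it is $q-m$ or $q-m-1$, where $m!\leq q^2<(m+1)!$,
and for even $q$ there is one further value.
We count asymptotically the permutations of each smaller rank.
We also show that the maximum rank is at most $6q/5+\sqrt q/10$,
and that in fixed characteristic it exceeds the typical ranks by at least a constant times $q/\log q$.
\end{abstract}

\maketitle

\section{Introduction}

Permutations of finite fields used in cryptography and in pseudorandom number generation
are often assembled from affine maps and inversion.
The number of inversions required is a basic measure of their complexity.
See \cite{Top14} for a survey, and \cite{GOT14,ITW16,IW16,BW26} for applications and related measures.

Let $q>2$ be a prime power and let $\iota(x)=x^{q-2}$,
so that $\iota$ fixes $0$ and inverts the other elements of $\F_q$.
Carlitz \cite{Car53} proved that $\iota$ and the group $\Aff$ of invertible affine maps generate $\Sym(\F_q)$.
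Aksoy, \c{C}e\c{s}melio\u{g}lu, Meidl and Topuzo\u{g}lu \cite{ACMT09}
defined the \defining{Carlitz rank} of a permutation $f$ by
\[
  \Crk(f)=\min\{\, r : f=\theta_r\circ\iota\circ\theta_{r-1}\circ\dotsb\circ\iota\circ\theta_0
  \ \text{ for some } \theta_0,\dotsc,\theta_r\in\Aff \,\}.
\]
For example, affine maps have rank $0$, and for $q>4$ the inversive maps $x\mapsto ax^{q-2}+b$, $a \neq 0$, have rank $1$.
More examples appear in Section~\ref{sec:examples}.

The problem of counting the permutations of a given rank $r$ was taken up in \cite{ACMT09},
where it is solved for $r<(q-1)/2$.
This range contains a vanishing proportion of all permutations.
As far as we know, neither the count for larger $r$ nor the rank of a random permutation has been determined.

Throughout, $m=m(q)$ and $\Lambda=\Lambda(q)$ are defined by
\[
  m!\leq q^2<(m+1)!, \qquad \Lambda=\frac{q^2\sqrt m}{(m+1)!}.
\]
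Thus $m\sim 2\log q/\log\log q$.
A property holds for \defining{almost all} permutations
if the proportion of $\Sym(\F_q)$ on which it fails tends to $0$ as $q\to\infty$.
Our main result is that almost all permutations have one of two or three explicit ranks,
which we call the \defining{typical} ranks:

\begin{theorem}\label{thm:typical}
Almost all permutations $f$ of $\F_q$ satisfy the following.
\begin{enumerate}
\item If $q$ is odd, then $\Crk(f)\in\{q-m-1,\ q-m\}$.
\item If $q$ is even and $\sgn f=(-1)^{m+1}$, then $\Crk(f)\in\{q-m-1,\ q-m+1\}$.
\item If $q$ is even and $\sgn f=(-1)^{m}$, then $\Crk(f)=q-m$.
\end{enumerate}
In the first two cases, almost all $f$ take the smaller value along any sequence of $q$ with $\Lambda\to\infty$,
and the larger value along any sequence with $\Lambda\to0$.
\end{theorem}

Both kinds of sequence exist, already among the primes, by Bertrand's postulate.

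Below the typical ranks we solve the counting problem asymptotically.
Let $d(a,j)$ be the number of permutations of $a$ points with no fixed point and exactly $j$ cycles,
with $d(0,0)=1$, and put
\begin{equation}\label{eq:S}
  S_q(r)=\sum_{\substack{\ell,a,j\geq0,\ \ell+a\leq q\\ \ell+a+j=r}}
  \frac{q!}{a!\,(q-\ell-a)!}\; d(a,j).
\end{equation}

\begin{theorem}\label{thm:count}
As $q\to\infty$, the number of permutations of $\F_q$ of Carlitz rank $r$ is
\[
  (1-o(1))\,q(q-1)\,S_q(r),
\]
uniformly for $0\leq r\leq q-m-2$.
\end{theorem}

Now let $\rmax(q)$ be the largest Carlitz rank of a permutation of $\F_q$.
Decomposing a permutation into cycles gives $\rmax(q)\leq 3q/2$ (see Lemma~\ref{lem:coset}),
and we know of no better earlier bound.

\begin{theorem}\label{thm:max}
Let $q=p^\nu>2$ with $p$ prime. Then
\[
  q-p-2+\frac{q-p}{\nu(p+1)}\ \leq\ \rmax(q)\ \leq\ \frac{6q}{5}+\frac{\sqrt q}{10}.
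\]
\end{theorem}

For fixed $p$ and large $\nu$, the maximum rank therefore exceeds $q$ by at least a constant times $q/\log q$.
Theorem~\ref{thm:max} falls short of an asymptotic formula:
we have not been able to decide whether $\rmax(q)=(1+o(1))q$.

The proofs start from the description of Carlitz rank as a distance to $\PGL_2(\F_q)$,
which comes from \cite{ACMT09,Zie08,Din21}.
We then move a permutation by a random element of $\PGL_2(\F_q)$.
A second moment estimate gives the typical ranks,
and a first moment estimate that holds for every permutation bounds the maximum.

\section{Proofs of the Theorems}

We first restate the problem in terms of cycles.
Then we treat random permutations, and finally arbitrary ones.

\subsection{Rank and cycle structure}

Put $n=q+1$ and let $S_n$ be the symmetric group of $\PP^1(\F_q)=\F_q\cup\{\infty\}$.
We identify $\Sym(\F_q)$ with the stabilizer of $\infty$.
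The subgroup $G=\PGL_2(\F_q)$ is sharply $3$-transitive.
So $|G|=n(n-1)(n-2)$, and every $g\neq1$ in $G$ has at most two fixed points.
Each coset $Gh$ meets $\Sym(\F_q)$ in a single coset of $\Aff$, that is, in $q(q-1)$ elements.
If $q$ is odd then $G$ contains a $(q-1)$-cycle, so half of its elements are odd permutations.
If $q$ is even then $G$ is simple and nonabelian, so all of its elements are even.

For $h\in S_n$ let $c_k(h)$ be the number of cycles of length $k$.
Define the \defining{excess} of $h$ by
\[
  \ex(h)=c_1(h)-\sum_{k\geq2}c_k(h),
\]
and note that $\sgn h=(-1)^{n-\ex(h)}$.
Let $|h|$ be the word length of $h$ in the transpositions $(a\ \infty)$, $a\in\F_q$.

The next lemma is not new.
The first formula is the distance formula for the star graph \cite{AK89}.
The second is Ding's characterization of Carlitz rank \cite{Din21}; see also \cite{Zie08}.
We include the short proof.

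\begin{lemma}\label{lem:coset}
For $h\in S_n$ and $f\in\Sym(\F_q)$,
\[
  |h|=\begin{cases} n-\ex(h) & \text{if } h(\infty)=\infty,\\
                    n-2-\ex(h) & \text{if } h(\infty)\neq\infty,\end{cases}
  \qquad\qquad
  \Crk(f)=\min_{g\in G}|gf| .
\]
\end{lemma}

\begin{proof}
The proposed value of $|h|$ is a sum over the cycles of $h$.
The cycle through $\infty$ contributes its length minus one,
any other cycle of length $k\geq2$ contributes $k+1$, and any other fixed point contributes $0$.
Multiplication by $(a\ \infty)$ either joins another cycle to the cycle through $\infty$ or undoes such a join,
so it changes the sum by $\pm1$.
If $h\neq1$ we can decrease the sum:
split off a fixed point if $h$ moves $\infty$, and join a nontrivial cycle otherwise.
This proves the first formula.

Since $\iota(\alpha x+\beta)=\alpha^{-1}\iota(x+\beta/\alpha)$,
a permutation can be written with $r$ inversions exactly when,
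up to an affine map on the left, it is obtained from the identity by $r$ steps of the form
$f\mapsto\iota\circ(f-f(a))$ with $a\in\F_q$.
On $\PP^1(\F_q)$ we have $\iota=(1/x)\circ(0\ \infty)$, and hence
\[
  G\cdot\bigl(\iota\circ(f-f(a))\bigr)=G\cdot(f(a)\ \infty)\,f=G\cdot f\,(a\ \infty).
\]
So the cosets of $G$ reached in $r$ steps are those containing a product of $r$ transpositions $(a\ \infty)$.
\end{proof}

We record three consequences.
First, $S_q(r)$ in \eqref{eq:S} is the number of $h\in S_n$ with $|h|=r$:
the cycle through $\infty$ has length $\ell+1$, and there are $j$ other nontrivial cycles, covering $a$ points.
Second, for even $q$,
\begin{equation}\label{eq:parity}
  \sgn f=(-1)^{\Crk(f)}.
\end{equation}
Third, the rank of a uniformly random element of $\Sym(\F_q)$ has the same distribution as
\[
  R(h)=\min_{g\in G}|gh|
\]
for a uniformly random $h\in S_n$.

\subsection{Typical ranks}\label{sec:typical}

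In this subsection and the next, $q$ is large and implied constants are absolute.
Let $\mu$ be the uniform probability measure on $S_n$.
By the definition of $m$ and Stirling's formula,
\begin{equation}\label{eq:stirling}
  m!=q^{2-o(1)},\qquad \log q=\tfrac12 m\log m+O(m).
\end{equation}
For $m-2\leq t\leq 7m$ define
\[
  B=\{h: c_1(h)>10m\},\qquad E_t=\{h:\ex(h)\geq t\},\qquad A_t=\{h:\ex(h)=t\}\setminus B .
\]
These sets are invariant under conjugation.
Every element of $E_t\setminus B$ has at most $20m$ cycles.

\begin{lemma}\label{lem:size}
Uniformly for $m-2\leq t\leq 7m$,
\[
  \mu(A_t)\asymp\mu(E_t)\asymp\frac{q^{1/t}}{q\,(t+1)!}
  \qquad\text{and}\qquad
  \mu(B)\leq q^{-5+o(1)}\mu(A_t).
\]
\end{lemma}

\begin{proof}
Write $w_t=q^{1/t-1}/(t+1)!$.
A random permutation has at least $a$ fixed points with probability at most $1/a!$. Therefore
\[
  \frac{\mu(B)}{w_t}\leq\frac{q\,(7m+1)!}{(10m+1)!}\leq\frac{q}{(m!)^3}=q^{-5+o(1)} .
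\]
Since $A_t\subset E_t$, it remains to prove $\mu(E_t\setminus B)\ll w_t\ll\mu(A_t)$.

The permutations with exactly $a$ fixed points and $j$ other cycles have measure
\begin{equation}\label{eq:aj}
  \frac1{a!}\cdot\frac{d(N,j)}{N!},\qquad N=n-a .
\end{equation}
The number of all permutations of $N$ points with $j$ cycles is the coefficient of $z^j$ in $z(z+1)\dotsm(z+N-1)$.
Hence $d(N,j)/N!\leq H^{j-1}/(N\,(j-1)!)$, where $H=1+\log n$.
On $E_t\setminus B$ we have $j\geq1$, $a\geq t+j$ and $N\geq n/2$, so
\[
  \mu(E_t\setminus B)\leq\frac2n\sum_{j\geq1}\frac{H^{j-1}}{(j-1)!}\cdot\frac{2}{(t+j)!}
  \leq\frac{4\,e^{H/t}}{n\,(t+1)!}\ll w_t .
\]

For the lower bound put
\[
  J=\lceil2\log m\rceil,\qquad K=\Bigl\lfloor\frac n{4J}\Bigr\rfloor,\qquad
  H'=\sum_{k=2}^K\frac1k=\log q-O(\log J).
\]
Let $1\leq j\leq J$ and $a=t+j$, so that $a\leq10m$.
Consider the permutations of $N=n-a$ points having $j-1$ cycles with lengths in $[2,K]$
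and one further cycle, which is then longer than $K$.
Cauchy's formula for the size of a conjugacy class gives
\[
  \frac{d(N,j)}{N!}\geq\frac1{(j-1)!}\sum_{2\leq k_1,\dotsc,k_{j-1}\leq K}
  \frac1{k_1\dotsm k_{j-1}\,(N-\sum k_i)}\geq\frac{(H')^{j-1}}{n\,(j-1)!}.
\]
We sum \eqref{eq:aj} over these $j$, using $(t+j)!\leq(t+1)!\,(t+J)^{j-1}$, and obtain
\[
  \mu(A_t)\geq\frac1{n\,(t+1)!}\sum_{i=0}^{J-1}\frac{x^i}{i!},\qquad x=\frac{H'}{t+J}.
\]
By \eqref{eq:stirling}, $x=(\log q)/t+o(1)$ and $x\leq J/2$.
Markov's inequality for a Poisson variable of mean $x$ shows that the last sum is at least $e^x/2$.
Thus $\mu(A_t)\gg w_t$.
\end{proof}

Let $\lambda_t=|G|\,\mu(A_t)$ be the expected number of elements of $A_t$ in a random coset of $G$.
If $|t-m|\leq2$ then $q^{1/t}\asymp\sqrt m$ by \eqref{eq:stirling},
so $\lambda_t\asymp q^2\sqrt m/(t+1)!$.
In particular these $\lambda_t$ are $O(m^{5/2})$, and
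\begin{equation}\label{eq:lambda}
  \lambda_{m-2}\to\infty,\qquad \lambda_{m-1}\to\infty,\qquad
  \lambda_m\asymp\Lambda,\qquad \lambda_{m+1}\to0 .
\end{equation}

Next we show that, apart from their signs, two elements of a random coset have nearly independent cycle types
when both types have few cycles.
This is a standard use of the Frobenius class product formula.
We need two results on the irreducible characters $\chi$ of $S_n$.
\begin{itemize}
\item Larsen and Shalev \cite[Thms.~1.1 and~1.2]{LaS08}:
fix a positive integer $\ell$.
If $\sigma\in S_n$ has at most $n^{o(1)}$ cycles of length less than $\ell$,
then $|\chi(\sigma)|\leq\chi(1)^{1/\ell+o(1)}$, uniformly in $\chi$.
\item Liebeck and Shalev \cite[Thm.~1.1]{LiS04}:
for fixed $s>0$ we have $\sum_\chi\chi(1)^{-s}=2+O(n^{-s})$.
\end{itemize}

\begin{lemma}\label{lem:pairs}
Let $C,C'$ be conjugacy classes of $S_n$ whose elements have at most $20m$ cycles, and let $g\in G$, $g\neq1$.
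Then, uniformly in $C$, $C'$ and $g$,
\[
  \mu\{h\in C: gh\in C'\}=\mu(C)\,\mu(C')\,\bigl(1+\sgn(C)\sgn(C')\sgn(g)+o(1)\bigr).
\]
\end{lemma}

\begin{proof}
The characters of $S_n$ are real, so by the Frobenius formula the left side equals
\[
  \mu(C)\,\mu(C')\sum_\chi\frac{\chi(C)\,\chi(C')\,\chi(g)}{\chi(1)} .
\]
The two linear characters give the main term.
Apply the Larsen--Shalev bound to $C$ and $C'$ with $\ell=10$.
Apply it also to $g$, which has at most two fixed points, with $\ell=2$.
Every other summand then has absolute value at most $\chi(1)^{-3/10+o(1)}\leq\chi(1)^{-1/4}$.
By the Liebeck--Shalev estimate these add up to $O(n^{-1/4})$.
\end{proof}

\begin{proposition}\label{prop:hit}
Let $t\in\{m-2,m-1,m\}$ and let $q$ run through a sequence on which $\lambda_t\to\infty$.
Put $\Omega=S_n$ if $q$ is odd, and $\Omega=\{h:\sgn h=(-1)^{n-t}\}$ if $q$ is even.
Then $R(h)\leq q-1-t$ for all but $o(|\Omega|)$ elements $h\in\Omega$.
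\end{proposition}

\begin{proof}
Let $X(h)=|Gh\cap A_t|$ and $\omega=1/\mu(\Omega)\in\{1,2\}$.
All elements of $A_t$ have sign $(-1)^{n-t}$, so $X$ vanishes outside $\Omega$.
For either parity of $q$ we have $\sum_{g\in G}(1+\sgn g)=\omega|G|$.
With respect to $\mu$ we have $\EE X=\lambda_t$, and Lemma~\ref{lem:pairs} gives
\[
  \EE X^2=|G|\sum_{g\in G}\mu\{h\in A_t: gh\in A_t\}\leq\lambda_t+(\omega+o(1))\lambda_t^2 .
\]
Conditioned on $\Omega$, the variable $X$ therefore has mean $\omega\lambda_t$ and variance $o(\lambda_t^2)$.
By Chebyshev's inequality $X>0$ with conditional probability $1-o(1)$.

The proportion of $A_t$ that fixes $\infty$ is at most $10m/n$.
So $Gh$ contains such an element with probability $O(m\lambda_t/n)=o(1)$.
Hence for all but $o(|\Omega|)$ of the $h\in\Omega$ some $gh$ has excess $t$ and moves $\infty$,
and then $|gh|=q-1-t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
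If $R(h)\leq q-1-t$ then $Gh$ meets $E_t$, by Lemma~\ref{lem:coset}. So
\begin{equation}\label{eq:first}
  \mu\{h: R(h)\leq q-1-t\}\leq|G|\,\mu(E_t)\ll\lambda_t .
\end{equation}
Taking $t=m+1$ and using \eqref{eq:lambda}, almost all $f$ have rank at least $q-m-1$.

For odd $q$, Proposition~\ref{prop:hit} with $t=m-1$ shows that almost all $f$ have rank at most $q-m$.
For even $q$ it gives the same bound when $\sgn f=(-1)^m$,
and with $t=m-2$ it gives the bound $q-m+1$ when $\sgn f=(-1)^{m+1}$.
Together with \eqref{eq:parity} this proves (1), (2) and (3).

Finally take $t=m$.
If $\Lambda\to0$, then by \eqref{eq:first} almost all $f$ have rank greater than $q-m-1$.
If $\Lambda\to\infty$, then by Proposition~\ref{prop:hit} almost all $f$ in cases (1) and (2) have rank at most $q-m-1$.
\end{proof}

\subsection{Counting smaller ranks}

Below the typical ranks, we show that a word of minimal length is usually
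the only element that short in its coset.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $W=\{h\in S_n:|h|=r\}$, so that $|W|=S_q(r)$.
Call $h\in W$ \emph{isolated} if $|gh|>r$ for every $g\neq1$ in $G$.
Every coset of $G$ on which $R=r$ meets $W$,
and distinct isolated elements lie in distinct cosets on which $R=r$.
Each coset contains $q(q-1)$ permutations of $\F_q$.
So it suffices to show that a uniformly random $h\in W$ is isolated with probability $1-o(1)$.

Put $t=q-1-r$, so that $t\geq m+1$.
If $|gh|\leq r$ then $\ex(gh)\geq t$.
By the union bound it is enough to prove
\begin{equation}\label{eq:goal}
  \Pr_{h\in W}\bigl(\ex(gh)\geq t\bigr)=o(q^{-3}),
\end{equation}
uniformly in $r$ and in $g\in G\setminus\{1\}$.

First suppose $t\leq7m$.
The set $W$ lies in $E_t$ and contains all elements of $A_t$ that move $\infty$.
Hence $\mu(W)\asymp\mu(E_t)$ by Lemma~\ref{lem:size}.
Applying Lemma~\ref{lem:pairs} to the classes in $E_t\setminus B$,
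we bound the probability in \eqref{eq:goal} by
\[
  \frac{3\mu(E_t)^2+2\mu(B)}{\mu(W)}\ll\mu(E_{m+1})+q^{-5+o(1)} .
\]
This is $o(q^{-3})$ because $\lambda_{m+1}\to0$.

Now suppose $t>7m$, and put $k=2m$.
If $\ex(gh)\geq t$, then $h(x)=g^{-1}(x)$ for more than $7m$ points $x$.
Discard $\infty$, $g(\infty)$ and the fixed points of $g$.
At least $6m$ points remain.
Each pair $\{x,g^{-1}(x)\}$ meets the pairs of at most two other points $x$.
So we can choose $x_1,\dotsc,x_k$ with $h(x_i)=g^{-1}(x_i)$
such that the $2k$ points $x_i$, $g^{-1}(x_i)$ are distinct elements of $\F_q$.

Fix one set $\{x_1,\dotsc,x_k\}$ for which these $2k$ points are distinct and finite.
Since $W$ is invariant under conjugation by $\Sym(\F_q)$,
all $k$-tuples of distinct elements of $\F_q\setminus\{x_1,\dotsc,x_k\}$
are equally likely values of $(h(x_1),\dotsc,h(x_k))$.
Each has probability at most $(q-2k)^{-k}$.
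The probability in \eqref{eq:goal} is therefore at most
\[
  \frac{q^k}{k!\,(q-2k)^k}\leq\frac{1+o(1)}{(m!)^2}=q^{-4+o(1)} . \qedhere
\]
\end{proof}

\subsection{Maximum rank}

Now let $q>2$ be arbitrary and fix $f\in\Sym(\F_q)$.
We write $c_k=c_k(gf)$, and $\EE$ denotes the average over $g\in G$.
Sharp $3$-transitivity controls the cycles of length at most three.
A symmetry of the cross-ratio lets us go one step further.

\begin{lemma}\label{lem:four}
We have $\EE c_k=1/k$ for $k=1,2,3$, and $\EE c_4\leq\frac12\sqrt n+\frac1{12}$.
\end{lemma}

\begin{proof}
For $k\leq3$, the permutation $gf$ sends any $k$-tuple of distinct points to a uniformly random such tuple.
Summing over tuples gives $\EE(kc_k)=1$, and in the same way $\EE(2c_2c_1)=1$.

Let $x_1,\dotsc,x_4$ be distinct points.
The tuples $(x_2,x_3,x_4,x_1)$ and $(x_3,x_2,x_1,x_4)$ differ by a double transposition.
They have the same cross-ratio, so they lie in the same $G$-orbit.
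Thus some $gf$ sends $(x_1,x_2,x_3,x_4)$ to the first tuple if and only if some $g'f$ sends it to the second,
and $g$ and $g'$ are then unique.
Summing over $(x_1,x_2,x_3,x_4)$ gives
\begin{equation}\label{eq:klein}
  \EE(4c_4)=\EE\bigl(2c_2\,c_1(c_1-1)\bigr).
\end{equation}

Call $g$ \emph{rich} if $c_1(gf)\geq2\sqrt n$.
The elements that are not rich contribute at most $(2\sqrt n-1)\,\EE(2c_2c_1)=2\sqrt n-1$ to \eqref{eq:klein}.
For $g\neq g'$ the permutations $gf$ and $g'f$ have at most two common fixed points.
Hence any distinct $g_1,\dotsc,g_s$ satisfy
\[
  \sum_{i=1}^s c_1(g_if)\leq n+s(s-1).
\]
If there were $s=\lceil\sqrt n\,\rceil$ rich elements, this would give $s\leq(s-\sqrt n)^2<1$.
So there are fewer than $\sqrt n$ of them, and their values of $c_1$ add up to at most $2n$.
Also $2c_2(c_1-1)\leq n^2/4$, because $2c_2+c_1\leq n$.
The rich elements therefore contribute at most $n^3/(2|G|)$, which is at most $4/3$ for $n\geq4$.
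Altogether $\EE(4c_4)\leq2\sqrt n+\frac13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
From $\sum_k kc_k=n$ we get $5\sum_kc_k\leq n+4c_1+3c_2+2c_3+c_4$. Hence
\[
  -\ex(gf)=\sum_kc_k-2c_1\leq\tfrac15\,(n-6c_1+3c_2+2c_3+c_4).
\]
By Lemma~\ref{lem:four} the right side has average at most $\frac n5+\frac{\sqrt n}{10}-\frac34$.
The permutation $gf$ moves $\infty$ with probability $1-\frac1n\geq\frac34$.
Lemma~\ref{lem:coset} now gives
\[
  \Crk(f)\leq\EE\,|gf|\leq\frac{6n}5+\frac{\sqrt n}{10}-\frac94\leq\frac{6q}5+\frac{\sqrt q}{10}.
\]

For the lower bound let $\varphi(x)=x^p$.
Let $g\in G$ be represented by a matrix $M$, and put $h=g\varphi$.
We use the norm map familiar from Shintani descent.
Write $M^{(i)}$ for the result of applying $\varphi^i$ to the entries of $M$.
Then $h^\nu$ lies in $G$ and is represented by $T=MM^{(1)}\dotsm M^{(\nu-1)}$.
Since $T^{(1)}=M^{-1}TM$, the characteristic polynomial of $T$ has coefficients in $\F_p$.
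So $T$ is scalar or conjugate to a companion matrix over $\F_p$.
Elements of $\PGL_2(\F_p)$ have order at most $p+1$,
and it follows that every cycle of $h$ has length at most $\nu(p+1)$.

If $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$,
the fixed points of $h$ are zeros of the nonzero binary form $X(cX^p+dY^p)-Y(aX^p+bY^p)$.
So $c_1(h)\leq p+1$, and $h$ has at least $(q-p)/(\nu(p+1))$ nontrivial cycles.
This holds for every $g$, and Lemma~\ref{lem:coset} gives
\begin{equation}\label{eq:frob}
  \Crk(\varphi)\geq q-p-2+\frac{q-p}{\nu(p+1)} ,
\end{equation}
as required.
\end{proof}

\begin{remark}
The same averaging would give $\rmax(q)=(1+o(1))q$ if one knew that $\EE c_k=o(q)$ for each fixed $k$,
uniformly in $f$.
We can prove this only for $k\leq4$.
The map $\varphi$ shows that all cycles of all the permutations $gf$ can have length $O(\log q)$.
\end{remark}

\section{Applications to Permutation Polynomials}\label{sec:examples}

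We finish by comparing the typical ranks with the ranks of explicit permutations,
and Theorem~\ref{thm:max} with the earlier upper bound.

\subsection{Polynomials of Small Degree}

Lower bounds on Carlitz rank are known in terms of the degree \cite{ACMT09}, the weight \cite{GOT14},
the index \cite{IW16} and the additive index \cite{BW26}.
The first of these says that a permutation polynomial $f$ of degree $D$, with $2\leq D<q$, has
\[
  \Crk(f)\geq q-1-D .
\]
By Theorem~\ref{thm:typical}, every permutation polynomial with $2\leq D\leq m-3$
thus has rank strictly greater than all typical ranks.

\begin{example}[The cube map]
If $q\equiv2\pmod3$ then $x^3$ permutes $\F_q$ and has rank at least $q-4$.
It needs at least $(2-o(1))\log q/\log\log q$ more inversions than almost every permutation.
\end{example}

\subsection{Fields of Characteristic Two}

For $q=2^\nu$ the degree bound gives $\Crk(x^2)\geq q-3$,
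while \eqref{eq:frob} gives $\Crk(x^2)\geq q-4+(q-2)/(3\nu)$.
The table lists the middle typical value $q-m$ of the asymptotic Theorem~\ref{thm:typical},
the lower and upper bounds $\rmax^-$ and $\rmax^+$ of Theorem~\ref{thm:max} rounded to integers,
and the earlier upper bound $3q/2$.
\[
\begin{array}{r r r r r r}
  \toprule
  q & m & q-m & \rmax^- & \rmax^+ & 3q/2\\
  \midrule
  16    &  5 &    11 &    14 &    19 &    24\\
  256   &  8 &   248 &   263 &   308 &   384\\
  4096  & 10 &  4086 &  4206 &  4921 &  6144\\
  65536 & 12 & 65524 & 66898 & 78668 & 98304\\
  \bottomrule
\end{array}
\]

\end{document}
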